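\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ld}{\underline{d}_\mu}
\newcommand{\ud}{\overline{d}_\mu}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Fractal Minimizers of the Interaction Energy\\ and Sharpness of the Dimension Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local minimizers of the interaction energy in $\R^N$ are known to have dimension at least $\beta$ when the Laplacian of the potential lies below $-c|x|^{-\beta}$ near the origin. We show that this bound is optimal for every $N\ge1$ and every $\beta\in(0,N)$: there is a radial repulsive-attractive potential of this type all of whose local minimizers, the global ones included, are measures of exact dimension $\beta$. If $\beta<2$, their supports are Cantor sets of Hausdorff and box dimension $\beta$. The proof rests on an upper bound for the dimension in terms of the proportion of scales at which the potential is mildly repulsive.
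\end{abstract}

\maketitle

\section{Introduction}

To a potential $W:\R^N\to(-\infty,+\infty]$ and a Borel probability measure $\mu$ one associates the interaction energy
\begin{equation}\label{energy}
E_W[\mu]:=\frac12\iint_{\R^N\times\R^N}W(x-y)\,d\mu(x)\,d\mu(y).
\end{equation}
We ask which dimensions its minimizers can have. Throughout, a local minimizer is a compactly supported local minimizer of $E_W$ for the transport distance $d_\infty$.

In models of swarming and self-assembly the potential is usually {\bf repulsive-attractive}: $W(x)=w(|x|)$, with $w$ first decreasing and then increasing. Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} discovered that the repulsion at the origin bounds the dimension of local minimizers from below. Under some technical conditions, if
\begin{equation}\label{repulsive}
-\Delta W(x)\ge \frac{c}{|x|^{\beta}}\quad\text{near the origin},\qquad 0<\beta<N,
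\end{equation}
then the support of any part of a local minimizer has Hausdorff dimension at least $\beta$. The exponent $\beta$ varies continuously, yet their simulations produced only integer dimensions, and they expected the bound to be sharp at least as far as integer dimensions are concerned. This leaves two questions. Can a minimizer have non-integer dimension? Is $\beta$ the true lower bound, or can it be rounded up?

Minimizers whose structure has been determined since then for radial potentials do have integer dimension. They are bounded densities for Newtonian or more singular repulsion \cite{CDM}. They fill balls or spheres for many power laws \cite{CS,F,FM}. Their supports are discrete when the potential is {\bf mildly repulsive}, that is, when it behaves like $-|x|^p$ with $p>2$ at the origin \cite{CFP}. The closest work to ours is that of Carrillo and Shu \cite{CS}, who introduced the idea of making the energy concave along a sequence of small scales. They obtained potentials whose local minimizers have no isolated points in their support and no interior points in their superlevel sets, and a potential having the uniform measure on a Cantor set as a steady state. These results do not determine the dimension of a minimizer. Fractal minimizers also appear in \cite{HTV}, where they are forced by a H\"older constraint on the competitors.

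We answer both questions, in every space dimension. Let $0<\beta<N$, and let $\omega(r)$ tend to $+\infty$ as $r\to0$, as slowly as we please. In Theorem \ref{main} we construct a repulsive-attractive potential, smooth away from the origin and equal to a power law outside an arbitrarily small ball, with
\begin{equation}\label{twosided}
\frac{c}{|x|^\beta}\le-\Delta W(x)\le\frac{\omega(|x|)}{|x|^\beta}\quad\text{near the origin}.
\end{equation}
Global minimizers exist for this potential, and \emph{every} local minimizer $\mu$ has the following properties.
\begin{itemize}
\item It has exact dimension $\beta$: for $\mu$-a.e. $x$ one has $\mu(B(x,r))=r^{\beta+o(1)}$ as $r\to0$.
\item If $\beta<2$, which is no restriction on the line or in the plane, then $\supp\mu$ is a Cantor set of Hausdorff and box dimension $\beta$.
\end{itemize}
If $\omega$ is replaced by a large constant, the dimensions can be confined to $[\beta,\beta+\eta]$ for any given $\eta>0$, see Theorem \ref{periodic}. Thus non-integer dimensions occur for potentials whose Laplacian is comparable to that of a power law. We know of no earlier radial potential for which a local minimizer was proved to have non-integer dimension.

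Two matters are not settled here. For $\beta\ge2$ we determine the dimension of the measure, which is what the sharpness of the bound in \cite{BCLR} requires, but not the dimension of its closed support. Moreover, $|x|^\beta\Delta W$ oscillates in our examples, so they say nothing about exact power laws, for which the question of fractal behavior is raised in \cite{CS}.

The main tool is an upper bound on the dimension, Theorem \ref{upper}. Roughly speaking, if $W$ is superharmonic near the origin and mildly repulsive on long ranges of scales that fill a proportion $\theta$ of the logarithmic axis, then local minimizers have dimension at most $N(1-\theta)$. To see why this can match \eqref{repulsive}, consider $q(r)=-w'(r)/r$. As $r$ decreases, $q$ grows like $r^{-N}$ where the repulsion is Newtonian, and it is almost constant where $w\approx-r^{2+\eps}$. If the two regimes alternate in the proportions $\beta/N$ and $1-\beta/N$, then $q$ grows like $r^{-\beta}$ overall and $N(1-\theta)=\beta$. One may picture the mass as filling space on the Newtonian ranges and gathering into clusters on the mild ones.

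On a mild range we use the second variation of the energy and the resulting triangle inequality, following Carrillo, Figalli and Patacchini \cite{CFP}. We combine it with the fact that large finite sets contain almost straight angles \cite{EF}, as Le Donne, Rajala and Walsberg \cite{LRW} do for snowflake metrics. The additional difficulty is that the singular repulsion at all finer scales stabilizes the measure, and for $\beta\ge2$ it gives point masses infinite energy. We overcome it by working at a scale where a suitably weighted density is almost maximal.

Section 2 collects the background on dimensions and on the second variation. Section 3 contains the upper bound. In Section 4 we build the potentials and prove that the lower bound is sharp.

\section{Preliminaries on Dimensions and Local Minimizers}

All balls are closed. For a finite measure $\nu$ on $\R^N$ we set
$$
D_\nu(s):=\sup_{x\in\R^N}\nu(B(x,s)).
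$$
If $0<t\le s$, any subset of a ball of radius $s$ is covered by at most $(3s/t)^N$ balls of radius $t$ centered in that subset. In particular
\begin{equation}\label{cover}
D_\nu(s)\le(3s/t)^ND_\nu(t).
\end{equation}
The lower and upper local dimensions of $\mu$ at $x\in\supp\mu$ are
$$
\ld(x):=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad
\ud(x):=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
$$
We write $\dim_H$ for the Hausdorff dimension and $\overline{\dim}_B$ for the upper box dimension. Two standard facts will be used. If $\ld\le d$ on a Borel set $F$, then $\dim_HF\le d$ \cite[Proposition 2.3]{Fal}. A compact set of Hausdorff dimension greater than $d>0$ carries a probability measure $\nu$ with $D_\nu(s)\le Cs^d$ (Frostman's lemma, \cite[Theorem 8.8]{M}).

We always assume:
\begin{enumerate}
\item[(H1)] $W$ is even, bounded from below, lower semicontinuous and locally integrable.
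\end{enumerate}
Recall that $d_\infty(\mu,\mu')$ is the infimum of $\sup_{(x,y)\in\supp\pi}|x-y|$ over all transference plans $\pi$ between $\mu$ and $\mu'$. A compactly supported probability measure $\mu$ is a local minimizer if there is $R_\mu>0$ such that $E_W[\mu]\le E_W[\mu']$ whenever $d_\infty(\mu,\mu')<R_\mu$. Comparison with a mollification of $\mu$ shows that $E_W[\mu]<\infty$. A part of $\mu$ is a nonzero measure $\nu\le\mu$.

We state the lower bound in the form that we need. It involves the approximate Laplacian
$$
\Delta^hW(x):=\frac{2(N+2)}{h^2}\Big(\frac1{|B(x,h)|}\int_{B(x,h)}W(y)\,dy-W(x)\Big).
$$

\begin{proposition}[{\cite[Theorem 1 and Remark 1]{BCLR}}]\label{lower}
Let $W\in C^2(\R^N\setminus\{0\})$ satisfy {\rm(H1)} and \eqref{repulsive}. Suppose that $\Delta^hW$ is bounded from above uniformly in $h\in(0,1)$, and that $\Delta^hW(0)\to-\infty$ as $h\to0$. Then $\dim_H\supp\nu\ge\beta$ for every part $\nu$ of a local minimizer $\mu$.
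\end{proposition}

Under these hypotheses,
\begin{equation}\label{lowerloc}
\ld\ge\beta\qquad\mu\text{-a.e.}
\end{equation}
Otherwise $\ld\le\beta'<\beta$ on a compact set of positive measure, and the restriction of $\mu$ to this set would contradict the proposition.

We turn to the second variation. For a signed measure $\zeta$ we write $Q[\zeta]:=\iint W(x-y)\,d\zeta(x)\,d\zeta(y)$.

\begin{definition}
A nonzero, finite, compactly supported measure $\nu$ is {\bf stable} if $Q[\nu]<\infty$ and $Q[\varphi\nu]\ge0$ for every bounded Borel function $\varphi$ with $\int\varphi\,d\nu=0$.
\end{definition}

The next lemma is a version of the second-order condition in \cite[Section 2]{CFP}.

\begin{lemma}\label{stable}
Let $\mu$ be a local minimizer and let $F$ be a Borel set of diameter less than $R_\mu$.
\begin{enumerate}
\item[(i)] If $\mu(F)>0$, then the restriction $\mu|_F$ is stable.
\item[(ii)] If $W$ is finite and continuous, then every nonzero finite measure concentrated on $F\cap\supp\mu$ is stable.
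\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\zeta=\varphi\mu|_F$ have zero mass, with $\varphi$ bounded. For small $t$, the measures $\mu\pm t\zeta$ are probability measures obtained from $\mu$ by rearranging mass inside $F$. Their $d_\infty$ distance to $\mu$ is therefore less than $R_\mu$. Since $W(x-y)$ is $\mu\otimes\mu$-integrable,
$$
0\le E_W[\mu+t\zeta]+E_W[\mu-t\zeta]-2E_W[\mu]=t^2Q[\zeta].
$$

(ii) By uniform continuity of $W$ on compact sets, it suffices to prove $Q[\zeta]\ge0$ for finite sums $\zeta=\sum c_i\delta_{x_i}$ with $\sum c_i=0$ and $x_i\in F\cap\supp\mu$. Replace $\delta_{x_i}$ by the normalized restriction of $\mu$ to $B(x_i,r)$, apply (i) to the union of these balls, and let $r\to0$.
\end{proof}

Finally, we recall a classical fact from combinatorial geometry with its short proof. See \cite{EF} for precise bounds.

\begin{lemma}\label{angle}
For every $\eps\in(0,1)$ there is an integer $n=n(N,\eps)$ such that any set of $n$ points in $\R^N$ contains three distinct points $x,y,z$ with
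\begin{equation}\label{straight}
(y-x)\cdot(z-y)\ge\frac{1+\eps/4}{1+\eps/2}\,|y-x|\,|z-y|.
\end{equation}
\end{lemma}

\begin{proof}
Split the unit sphere into $J$ pieces so small that two vectors of the same piece have scalar product at least $(1+\eps/4)/(1+\eps/2)$, and let $n=2^J+1$. Label each point $x$ of the set with the collection of pieces that contain a direction from $x$ to another point of the set. Two points $x\ne y$ have the same label. The piece containing the direction of $y-x$ then also contains the direction of $z-y$ for some point $z$ of the set.
\end{proof}

\section{Upper bound on the dimension of local minimizers}

In this section we consider potentials that are mildly repulsive on some ranges of scales and may be as repulsive as the Newtonian potential on the others.

\subsection{Hypotheses and statement of the upper bound}
Besides (H1), we assume:
\begin{enumerate}
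\item[(H2)] There is $R>0$ such that $W(x)=w(|x|)$ for $|x|\le R$, where $w\in C^2((0,R])$ and $w(0)=\lim_{r\to0}w(r)$. Moreover $w'<0$ on $(0,R]$ and $\Delta W\le0$ for $0<|x|\le R$.
\end{enumerate}
Set $q(r):=-w'(r)/r>0$. Since
\begin{equation}\label{laplace}
-\Delta W=Nq+rq',\qquad r=|x|,
\end{equation}
the function $r^Nq(r)$ is nondecreasing on $(0,R]$.

\begin{definition}
The potential $W$ is {\bf $\eps$-mild} on an interval $J\subset(0,R]$ if $rq'\ge\eps q$ on $J$, that is, if $r^{-\eps}q(r)$ is nondecreasing on $J$.
\end{definition}

The model is $w(r)=-r^{2+\eps}$. We fix an exponent $\tau\in[1,2)$ and put $C_0:=2\cdot3^N$. For $\eps\in(0,1)$, with $n$ as in Lemma \ref{angle}, define
\begin{equation}\label{constants}
\delta:=(4nC_0)^{-1/\eps},\qquad\lambda:=\frac{\eps\delta}{64},\qquad
M(\eps):=\Big(\frac{4\cdot3^NC_0}{(2-\tau)\lambda^{N+2}}\Big)^{1/2}.
\end{equation}
Note that $1/M(\eps)<\lambda<\delta<1/n$. Our last hypothesis is:
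\begin{enumerate}
\item[(H3)] There are numbers $\eps_j\in(0,1)$ and intervals $I_j=[a_j,b_j]$, $j\ge1$, with $4b_1\le R$ and $0<b_{j+1}<a_j/M_j$, where $M_j:=M(\eps_j)$, such that $W$ is $\eps_j$-mild on $[a_j/M_j,4b_j]$.
\end{enumerate}
In particular, $b_j$ tends to zero at least geometrically. Let $\sigma(r)=\eps_j$ on $I_j$ and $\sigma(r)=N$ elsewhere, and define
\begin{equation}\label{gauge}
g(s):=\exp\Big(-\int_s^{b_1}\sigma(r)\,\frac{dr}r\Big)\quad(0<s\le b_1),\qquad
d^*:=\limsup_{s\to0}\frac{\log g(s)}{\log s}.
\end{equation}
For instance, if $\eps_j\to0$ and the intervals $I_j$ have logarithmic density $\theta$ at the origin, then $d^*=N(1-\theta)$.

\begin{theorem}\label{upper}
Let $W$ satisfy {\rm(H1)--(H3)} and let $\mu$ be a local minimizer.
\begin{enumerate}
\item[(i)] We have $\ld\le d^*$ $\mu$-a.e. If $W$ is finite and continuous, then $\dim_H\supp\mu\le d^*$.
\end{enumerate}
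Assume in addition that $\log b_{j+1}/\log b_j\to1$.
\begin{enumerate}
\item[(ii)] If $\ld\ge\beta$ $\mu$-a.e. for some $\beta>0$ with $d^*<\beta+\frac12$, then $\ud\le\beta+2N(d^*-\beta)$ $\mu$-a.e.
\item[(iii)] If $W$ is finite and continuous and $d^*<\tau$, then $\overline{\dim}_B\supp\mu\le d^*$.
\end{enumerate}
\end{theorem}

\subsection{Stable measures on a mild range}
We assume (H1)--(H3) until the end of the section. The first lemma says that a stable measure can have many separated pieces on a mild range only if it stores a definite amount of energy at finer scales.

\begin{lemma}\label{pieces}
Let $\nu$ be stable, $\eps\in(0,1)$, $n=n(N,\eps)$, $0<r\le\rho$ and $4s\le R$. Let $x_1,\dots,x_n$ lie in a ball of radius $s$, have mutual distances at least $64\rho/\eps$, and satisfy $\nu(B(x_i,\rho))\ge m>0$. If $W$ is $\eps$-mild on $[r,4s]$, then
$$
\int_0^r t\,q(t)\,D_\nu(t)\,dt\ge2\rho^2q(r)\,m.
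$$
\end{lemma}

\begin{proof}
Put $p=2+\eps$ and $k=(1+\eps/4)/(1+\eps/2)$. After relabeling, we may assume by Lemma \ref{angle} that $x_1,x_2,x_3$ satisfy \eqref{straight}. By symmetry we may also assume $|x_2-x_1|\le|x_3-x_2|$. Set
$$
h:=|x_2-x_1|\ge64\rho/\eps,\qquad l:=|x_3-x_2|+2\rho .
$$
Projecting $x_3-x_1$ on the direction of $x_3-x_2$ gives
\begin{equation}\label{long}
|x_3-x_1|-2\rho\ge l+kh-4\rho\ge l.
\end{equation}
All distances occurring below are at most $2s+2\rho\le4s$.

For $t\in[2\rho,4s]$ let $\Phi(t):=w(2\rho)-w(t)=\int_{2\rho}^tv\,q(v)\,dv$. By mildness, $p\Phi(t)\le t^2q(t)=t\Phi'(t)$. Hence $\Phi(t)/t^p$ is nondecreasing. Mildness also gives
\begin{equation}\label{Phil}
\Phi(l)\ge\tfrac12q(2\rho)(l^2-4\rho^2)\ge\tfrac14q(2\rho)\,l^2.
\end{equation}

Let $\nu_i$ be the normalized restriction of $\nu$ to $B(x_i,\rho)$, and define
$$
S_i:=\iint\big(w(|x-y|)-w(2\rho)\big)\,d\nu_i(x)\,d\nu_i(y)\ge0,\qquad S:=\max\{S_1,S_2,S_3\}.
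$$
For $i\ne j$,
$$
T_{ij}:=\tfrac12Q[\nu_i-\nu_j]=\tfrac12(S_i+S_j)+\iint\Phi(|x-y|)\,d\nu_i(x)\,d\nu_j(y).
$$
The monotonicity of $\Phi(t)/t^p$, together with \eqref{long} and Bernoulli's inequality, yields
\begin{gather*}
\sqrt{T_{13}}\ge\sqrt{\Phi(l)}\,\Big(1+\frac p2\,\frac{kh-4\rho}l\Big),\\
\sqrt{T_{23}}\le\sqrt{\Phi(l)}+\sqrt S,\qquad
\sqrt{T_{12}}\le\sqrt{\Phi(l)}\,\frac{h+2\rho}l+\sqrt S.
\end{gather*}
Since $\nu$ is stable, $\sqrt Q$ is a seminorm on the measures of zero mass with bounded density with respect to $\nu$. Therefore $\sqrt{T_{13}}\le\sqrt{T_{12}}+\sqrt{T_{23}}$. Using $pk/2=1+\eps/4$, $p<3$ and \eqref{Phil}, we obtain
$$
2\sqrt S\ge\frac{\sqrt{\Phi(l)}}l\Big(\frac{\eps h}4-(2p+2)\rho\Big)\ge\frac{\sqrt{q(2\rho)}}2\cdot8\rho,
$$
that is, $S\ge4\rho^2q(2\rho)$.

On the other hand, by Tonelli's theorem and the monotonicity of $q$ on $[r,2\rho]$,
$$
S_i=\int_0^{2\rho}t\,q(t)\,(\nu_i\otimes\nu_i)\{|x-y|\le t\}\,dt
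\le\frac1m\int_0^rt\,q(t)D_\nu(t)\,dt+2\rho^2q(2\rho).
$$
The lemma follows, because $q(2\rho)\ge q(r)$.
\end{proof}

We now compare $\nu$ with the gauge $g$ through the density
$$
\Theta_\nu(s):=D_\nu(s)/g(s),\qquad0<s\le b_1.
$$
The gauge was chosen so that
\begin{equation}\label{qg}
qg\ \text{ is nondecreasing on }(0,b_1].
\end{equation}
Indeed, both factors are nondecreasing on each $I_j$, and between two such intervals $qg$ is a constant multiple of $r^Nq$. The next lemma says that the density at a scale in $I_j$ never dominates the densities at all smaller scales.

\begin{lemma}\label{nomax}
Let $\nu$ be stable and $s\in I_j$. Then there is $t\in(0,s]$ such that
$$
\Theta_\nu(t)>C_0\,\Theta_\nu(s)\,\max\Big\{1,\frac s{M_jt}\Big\}^\tau.
$$
\end{lemma}

\begin{proof}
Suppose that the reverse inequality holds for every $t\le s$. Let $n,\delta,\lambda,M$ be the constants \eqref{constants} for $\eps=\eps_j$, and put $\rho=\lambda s$ and $r=s/M$. Since $\sigma\ge\eps$ on $[r,s]$ and $\delta s\ge r$,
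$$
D_\nu(\delta s)\le C_0\Theta_\nu(s)g(\delta s)\le C_0\delta^\eps D_\nu(s)=\frac{D_\nu(s)}{4n}.
$$
Take a ball $B$ of radius $s$ with $\nu(B)\ge D_\nu(s)/2$. We choose $x_1,\dots,x_n\in B$ one after the other. At step $i$, the set $B\setminus\bigcup_{i'<i}B(x_{i'},\delta s)$ has measure at least $D_\nu(s)/4$. Covering it by balls of radius $\rho$ centered in it, we find a point $x_i$ of this set with
$$
\nu(B(x_i,\rho))\ge m:=\tfrac14(\lambda/3)^ND_\nu(s).
$$
The points $x_i$ have mutual distances at least $\delta s=64\rho/\eps$, so Lemma \ref{pieces} gives
$$
\int_0^rt\,q(t)D_\nu(t)\,dt\ge\frac{\lambda^{N+2}}{2\cdot3^N}\,s^2q(r)D_\nu(s).
$$
For $t\le r$ we have $q(t)g(t)\le q(r)g(s)$ by \eqref{qg}, and $\Theta_\nu(t)\le C_0\Theta_\nu(s)(r/t)^\tau$ by assumption. Hence
$$
\int_0^rt\,q(t)D_\nu(t)\,dt\le\frac{C_0\,r^2}{2-\tau}\,q(r)D_\nu(s)=\frac{\lambda^{N+2}}{4\cdot3^N}\,s^2q(r)D_\nu(s),
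$$
a contradiction.
\end{proof}

\begin{proposition}\label{concentration}
Let $\nu$ be a stable measure whose support has diameter at most $b_1$. Then for every $j\ge2$,
\begin{equation}\label{conc}
\nu(\R^N)\le\sup_{0<s\le b_{j-1}}\ \Theta_\nu(s)\,\min\Big\{1,\frac s{b_j}\Big\}^\tau.
\end{equation}
\end{proposition}

\begin{proof}
Let $f(s)$ be the expression under the supremum, and let $f^*$ be its supremum over the larger interval $(0,b_1]$. Then $f^*\ge f(b_1)=\nu(\R^N)$. Since $f$ is bounded on $[b_{j-1},b_1]$, we may assume that $f^*<\infty$. It is then enough to show that $f\le f^*/2$ on $[b_{j-1},b_1]$, where $f=\Theta_\nu$.

Let $s\in I_i$ with $i\le j-1$. Then $s/M_i>b_{i+1}\ge b_j$, so for all $t\le s$,
$$
\Theta_\nu(t)\le f^*\max\Big\{1,\frac{b_j}t\Big\}^\tau\le f^*\max\Big\{1,\frac s{M_it}\Big\}^\tau.
$$
By Lemma \ref{nomax}, $\Theta_\nu(s)<f^*/C_0$. Next, let $s\in(b_{i+1},a_i)$ with $i\le j-2$. Here $g(s)=(s/b_{i+1})^Ng(b_{i+1})$, so \eqref{cover} and the previous case give $\Theta_\nu(s)\le3^N\Theta_\nu(b_{i+1})<f^*/2$.
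\end{proof}

\subsection{Proof of Theorem \ref{upper}}
Call a set \emph{small} if its diameter is less than $\min\{R_\mu,b_1\}$. Proposition \ref{concentration} applies to all the stable measures that Lemma \ref{stable} provides on small sets. Recall also that if $d>d^*$, then $g(s)/s^d\to\infty$ as $s\to0$.

\begin{proof}[Proof of {\rm(i)}]
Let $d>d^*$. Letting $j\to\infty$ in \eqref{conc}, we see that no stable measure on a small set satisfies $D_\nu(s)\le Cs^d$ for all $s$.

Suppose that $\ld>d$ on a set of positive measure. Then there is a small Borel set $F$ with $\mu(F)>0$ such that $\mu(B(x,s))\le Cs^d$ for all $x\in F$ and $s>0$. The measure $\nu=\mu|_F$ is stable and $D_\nu(s)\le C(2s)^d$, which is impossible.

Suppose next that $W$ is finite and continuous and $\dim_H\supp\mu>d$. Some small compact subset of $\supp\mu$ has dimension greater than $d$. A Frostman measure on it is stable by Lemma \ref{stable}(ii), which is again impossible.
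\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By (i) we have $\beta\le d^*\le N$. Choose $0<\beta'<\beta$ and $d>d^*$ with $d-\beta'\le\frac12$, and let $\ell>\beta'+2N(d-\beta')$. Up to a $\mu$-null set, $\R^N$ is a countable union of small Borel sets $G$ such that $\mu(B(x,s))\le C_Gs^{\beta'}$ for all $x\in G$ and $s>0$. Fix one of them and put
$$
F_j:=\{x\in G:\ \mu(B(x,2b_j))\le b_j^\ell\}.
$$
Let $j$ be large, with $\mu(F_j)>0$. We apply \eqref{conc} to $\nu=\mu|_{F_j}$, which satisfies $D_\nu(b_j)\le b_j^\ell$ and $D_\nu(s)\le Cs^{\beta'}$ with $C$ independent of $j$. Set
$$
\kappa:=\frac1{2N},\qquad\gamma:=\kappa(\ell-\beta')-(d-\beta')>0.
$$
For $s\le b_j$, the two bounds give $D_\nu(s)\le Cb_j^{\kappa\ell}s^{(1-\kappa)\beta'}$. Since $(1-\kappa)\beta'-d+\tau\ge0$,
$$
\Theta_\nu(s)(s/b_j)^\tau\le Cb_j^{\kappa\ell}s^{(1-\kappa)\beta'-d}(s/b_j)^\tau\le Cb_j^\gamma.
$$
For $b_j\le s\le b_{j-1}$ we use \eqref{cover}, the relation $b_{j-1}/b_j=b_j^{-o(1)}$ and the inequality $\ell-d>\gamma$ to get
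$$
\Theta_\nu(s)\le(3b_{j-1}/b_j)^Nb_j^{\ell-d}\le b_j^\gamma.
$$
Thus $\mu(F_j)\le Cb_j^\gamma$, which is summable.

By the Borel--Cantelli lemma, $\mu$-a.e. $x\in G$ satisfies $\mu(B(x,2b_j))>b_j^\ell$ for all large $j$. As $\log b_{j+1}/\log b_j\to1$, this implies $\ud(x)\le\ell$. To conclude, let $\beta'\to\beta$, $d\to d^*$ and $\ell\to\beta+2N(d^*-\beta)$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $d^*<d<\tau$ and let $F\subset\supp\mu$ be small. Take $m$ points of $F$ with mutual distances greater than $2b_j$, and let $\nu$ be their counting measure. It is stable by Lemma \ref{stable}(ii), and $D_\nu(s)=1$ for $s\le b_j$. Since $\tau>d$, \eqref{conc} and \eqref{cover} give, for large $j$,
$$
m\le(3b_{j-1}/b_j)^Nb_j^{-d}=b_j^{-d-o(1)}.
$$
Hence $F$ is covered by $b_j^{-d-o(1)}$ balls of radius $2b_j$. As $\log b_{j+1}/\log b_j\to1$, we get $\overline{\dim}_BF\le d$. Finitely many small sets cover $\supp\mu$, and the proof is complete.
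\end{proof}

\section{Alternating repulsion implies fractal minimizers}

We now exhibit potentials for which Proposition \ref{lower} and Theorem \ref{upper} give the same number.

\subsection{Statement of the main results}
Fix $N\ge1$, $\beta\in(0,N)$ and $r_0\in(0,1)$, and let $\alpha=2-\beta$. As usual, $|x|^\alpha/\alpha$ stands for $\log|x|$ when $\alpha=0$. A Cantor set is a nonempty, compact, totally disconnected set without isolated points.

\begin{definition}
A radial potential $W(x)=w(|x|)$ is {\bf admissible} if it is smooth away from the origin, satisfies the hypotheses of Proposition {\rm\ref{lower}}, and has the following properties:
\begin{enumerate}
\item[(a)] $w$ is decreasing on $(0,1)$ and increasing on $(1,\infty)$;
\item[(b)] $W(x)=\dfrac{|x|^2}2-\dfrac{|x|^\alpha}\alpha$ for $|x|\ge r_0$;
\item[(c)] $E_W$ has global minimizers, and they are all compactly supported.
\end{enumerate}
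\end{definition}

\begin{theorem}\label{main}
Let $\omega(r)\to+\infty$ as $r\to0$. There is an admissible potential satisfying \eqref{twosided} such that every local minimizer $\mu$ of $E_W$ satisfies
$$
\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\beta\qquad\text{for $\mu$-a.e. }x.
$$
If $\beta<2$, then moreover $\supp\mu$ is a Cantor set and $\dim_H\supp\mu=\overline{\dim}_B\supp\mu=\beta$.
\end{theorem}

\begin{theorem}\label{periodic}
Let $\eta>0$. There is an admissible potential which near the origin satisfies
$$
\frac c{|x|^\beta}\le-\Delta W(x)\le\frac C{|x|^\beta},\qquad|D^mW(x)|\le C_m|x|^{\alpha-m}\quad(m\ge1),
$$
and such that every local minimizer $\mu$ of $E_W$ satisfies $\beta\le\ld\le\ud\le\beta+\eta$ $\mu$-a.e. If $\beta<2$, then moreover $\supp\mu$ is a Cantor set and $\beta\le\dim_H\supp\mu\le\overline{\dim}_B\supp\mu\le\beta+\eta$.
\end{theorem}

\begin{remark}
In Theorem {\rm\ref{main}}, $\mu$ is concentrated on a Borel set of Hausdorff dimension $\beta$. Restricting $\mu$ to compact subsets of this set, we obtain parts of mass arbitrarily close to $1$ whose supports have dimension exactly $\beta$. Hence Proposition {\rm\ref{lower}} is sharp for all $N$ and $\beta$, even for global minimizers.
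\end{remark}

\subsection{Construction of the potentials}
We use the constants of Section 3 with $\tau=1+\beta/2$ if $\beta<2$ and $\tau=1$ otherwise. For $\eps\in(0,1)$ put
$$
c(\eps):=3+\log M(\eps)+\frac1\beta\log\frac{N+1}\eps,\qquad L(\eps):=\frac{A\,c(\eps)}\eps.
$$
Here $A\ge\max\{2N,\,3(N+2)/(N-\beta)\}$ is a constant depending only on $N$ and $\beta$. One more lower bound on it is imposed in Lemma \ref{cantor}. Let
$$
R:=\Big(\frac{N-\beta}{4N}\Big)^{1/\beta}.
$$

The potential depends on a sequence $\eps_j\in(0,1)$ and on a number $T_1\ge1-\log\min\{r_0,R\}$. Write $c_j=c(\eps_j)$, $L_j=L(\eps_j)$ and $T_{j+1}=T_j+L_j$. We require the sequence to vary slowly, in the following sense:
\begin{enumerate}
\item[(S1)] $L_j/T_j\to0$.
\item[(S2)] For infinitely many $j$, we have $\eps_i=\eps_j$ whenever $i\ge j$ and $T_i\le3T_{j+1}+1$.
\end{enumerate}
We work in the variable $t=\log(1/r)$. Let $u_0$ be the sawtooth function that vanishes for $t\le T_1$ and satisfies
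$$
u_0(t)=\min\big\{(N-\beta)(t-T_j),\ (\beta+2\eps_j)(T_{j+1}-t)\big\}\qquad\text{on }[T_j,T_{j+1}].
$$
Its peak in $[T_j,T_{j+1}]$ lies at the point $P_j$ given by
\begin{equation}\label{peak}
P_j-T_j=\frac{\beta+2\eps_j}{N+2\eps_j}\,L_j,\qquad
T_{j+1}-P_j=\frac{N-\beta}{N+2\eps_j}\,L_j\ge\frac{N-\beta}{N+2}\,Ac_j\ge3c_j.
\end{equation}
Let $u$ be the convolution of $u_0$ with a smooth even probability density supported in $[-1,1]$. Then
\begin{equation}\label{ubounds}
-(\beta+2)\le u'\le N-\beta\ \text{ on }\R,\qquad0\le u\le NL_j+N+2\ \text{ on }[T_j,T_{j+1}].
\end{equation}
In particular $u(t)=o(t)$, by (S1). Moreover $u=u_0$ on $[P_j+1,T_{j+1}-1]$ and $u=0$ for $t\le T_1-1$.

We define $W(x)=w(|x|)$ by
\begin{equation}\label{defW}
w'(r)=-r\,q(r),\qquad q(r):=\frac{1+e^{u(\log(1/r))}}{2r^\beta}-1.
\end{equation}
The constant of integration is chosen so that (b) holds, and $w(0):=\lim_{r\to0}w(r)$. From \eqref{laplace},
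$$
N-\Delta W=\frac{(N-\beta)+(N-\beta-u')e^u}{2r^\beta},
$$
and therefore, by \eqref{ubounds},
\begin{equation}\label{lapbounds}
\frac{N-\beta}{2r^\beta}\le N-\Delta W\le\frac{(N+1)e^u}{r^\beta}\qquad\text{for all }r=|x|>0.
\end{equation}

\begin{lemma}\label{admissible}
The potential $W$ is admissible and satisfies {\rm(H1)--(H2)}. If $\beta<2$, it is finite and continuous.
\end{lemma}

\begin{proof}
We have $q(r)\ge r^{-\beta}-1$, with equality for $r\ge r_0$. This gives (a). Since $q(r)\le r^{-\beta-o(1)}$ as $r\to0$, the potential is locally integrable, and $w(0)<\infty$ if $\beta<2$. Hypothesis (H1) follows. By \eqref{lapbounds} and the choice of $R$, we have $-\Delta W\ge\frac14(N-\beta)|x|^{-\beta}$ for $0<|x|\le R$. This proves \eqref{repulsive} and (H2).

The function $W_0=W-|x|^2/2$ is superharmonic away from the origin by \eqref{lapbounds}. It is lower semicontinuous and radially decreasing, so it has the super-mean value property at the origin as well. Hence it is superharmonic in $\R^N$, and $\Delta^hW=\Delta^hW_0+N\le N$. Moreover
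$$
W_0(0)-W_0(y)\ge\int_0^{|y|}r^{1-\beta}\,dr.
$$
The integral is infinite if $\beta\ge2$ and equals $|y|^\alpha/\alpha$ otherwise. As $\alpha<2$, in both cases $\Delta^hW(0)\to-\infty$. Thus the hypotheses of Proposition \ref{lower} hold.

Property (c) is standard, see \cite{CCP}. The argument is short here because $W\to+\infty$ at infinity. Translate the terms of a minimizing sequence so that $(W*\mu_k)(0)\le2E_W[\mu_k]$. The sequence is then tight, and by lower semicontinuity any weak limit point is a global minimizer. For any global minimizer $\mu$, the variations $(1+t\varphi)\mu$, with $\varphi$ bounded and of zero mean, give $W*\mu=2E_W[\mu]$ $\mu$-a.e. Since $W*\mu\to+\infty$ at infinity, $\mu$ has compact support.
\end{proof}

\begin{lemma}\label{mildranges}
The potential $W$ satisfies {\rm(H3)} with
$$
a_j:=e^{-(T_{j+1}-c_j)},\qquad b_j:=e^{-(P_j+3)}.
$$
Moreover $\log b_{j+1}/\log b_j\to1$ and $d^*\le\beta+4\limsup_j\eps_j$.
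\end{lemma}

\begin{proof}
We have $a_j<b_j$ by \eqref{peak}. The definitions also give $4b_1\le R$ and $b_{j+1}<e^{-T_{j+1}}<a_j/M_j$. If $r\in[a_j/M_j,4b_j]$, then
$$
P_j+1\le t\le T_{j+1}-3-\frac1\beta\log\frac{N+1}{\eps_j}.
$$
On this interval $u(t)=(\beta+2\eps_j)(T_{j+1}-t)$, so $\eps_je^u\ge N+1$. From \eqref{defW},
$$
rq'-\eps_jq=\frac{\eps_je^u-\beta-\eps_j}{2r^\beta}+\eps_j\ge0.
$$
This proves (H3).

The part of $[T_j,T_{j+1}]$ that does not correspond to $I_j$ has length $P_j-T_j+3+c_j$. By \eqref{peak} and the inequalities $3\le c_j\le\eps_jL_j/(2N)$,
$$
\int_{T_j}^{T_{j+1}}\sigma(e^{-t})\,dt\le\eps_jL_j+N(P_j-T_j)+2Nc_j\le(\beta+4\eps_j)L_j.
$$
By (S1) we have $T_{j+1}/T_j\to1$. Summing over $j$ therefore gives the bound on $d^*$, and $\log b_{j+1}/\log b_j\to1$ follows as well.
\end{proof}

\begin{lemma}\label{cantor}
If $\beta<2$ and $A=A(N,\beta)$ is large enough, then the support of every local minimizer $\mu$ of $E_W$ is a Cantor set.
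\end{lemma}

\begin{proof}
An isolated point of $\supp\mu$ would be an atom, which Proposition \ref{lower} excludes. It remains to show that $\supp\mu$ is totally disconnected. Let $j$ be a large index as in (S2) and put $r_j:=b_j/M_j$. We claim that
\begin{equation}\label{smallcore}
w(0)-w(r_j)\le\tfrac32\,r_j^2q(r_j).
\end{equation}

Let $H:=u_0(P_j)$. For $r=e^{-t}\le R$, formula \eqref{defW} gives
$$
\tfrac12e^{u(t)-\alpha t}\le r^2q(r)\le e^{u(t)-\alpha t}.
$$
By (S2) we have $u\le H$ on $[T_{j+1}-c_j,3T_{j+1}]$. Since $j$ is large, $u(t)\le\alpha t/2$ for $t\ge3T_{j+1}$. Therefore
$$
w(0)-w(a_j/M_j)\le w(0)-w(a_j)\le\int_{T_{j+1}-c_j}^\infty e^{u(t)-\alpha t}\,dt\le\frac3\alpha\,e^{H-\alpha(T_{j+1}-c_j)}.
$$
At $r=r_j$ we have $t\in[P_j+3,P_j+c_j]$ and $u(t)-\alpha t=H-\alpha P_j-(2+2\eps_j)(t-P_j)$. Hence $r_j^2q(r_j)\ge\frac12e^{H-\alpha P_j-4c_j}$, and
$$
\frac{w(0)-w(a_j/M_j)}{r_j^2q(r_j)}\le\frac6\alpha\,e^{6c_j-\alpha(T_{j+1}-P_j)}.
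$$
By \eqref{peak} and $c_j\ge3$, this is at most $1$ when $A$ is large in terms of $N$ and $\beta$. Since $q$ is nondecreasing on $[a_j/M_j,r_j]$, we also have $w(a_j/M_j)-w(r_j)\le\frac12r_j^2q(r_j)$. This proves \eqref{smallcore}.

Suppose that $\supp\mu$ has a connected subset containing a point $x_0$ and some other point. Let $n,\delta,\lambda$ be the constants for $\eps_j$. If $j$ is large, there are points $x_1,\dots,x_n\in\supp\mu$ with $|x_i-x_0|=ib_j/n$. Their mutual distances are at least $\delta b_j$, and their counting measure $\nu$ is stable by Lemma \ref{stable}(ii). We apply Lemma \ref{pieces} with $s=b_j$, $\rho=\lambda b_j$, $r=r_j$ and $m=1$. As $D_\nu=1$ on $(0,r_j]$, it gives
$$
w(0)-w(r_j)\ge2\rho^2q(r_j)\ge2r_j^2q(r_j),
$$
which contradicts \eqref{smallcore}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{periodic}}

\begin{proof}[Proof of Theorem \ref{main}]
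We let $\eps_j$ take the values $\frac12,\frac13,\frac14,\dots$ in turn, each finitely many times. Since $T_j\to\infty$, we can keep each value long enough to produce an index as in (S2). We can also postpone the first use of each value $\eps$ to an index $j$ for which
$$
T_j\ge L(\eps)^2\qquad\text{and}\qquad(N+1)e^{NL(\eps)+N+2}\le\omega(r)\quad\text{for all }r\le e^{-T_j}.
$$
For the first value we achieve this by taking $T_1$ large. The first condition gives (S1). The second, with \eqref{ubounds} and \eqref{lapbounds}, gives \eqref{twosided}.

By Lemmas \ref{admissible} and \ref{mildranges}, $W$ is admissible and satisfies (H1)--(H3) with $d^*\le\beta$. Let $\mu$ be a local minimizer. By \eqref{lowerloc} we have $\ld\ge\beta$ $\mu$-a.e., and then Theorem \ref{upper}(ii) gives $\ud\le\beta$ $\mu$-a.e.

If $\beta<2$, then $W$ is finite and continuous and $d^*<\tau$. Proposition \ref{lower} and Theorem \ref{upper}(iii) give
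$$
\beta\le\dim_H\supp\mu\le\overline{\dim}_B\supp\mu\le\beta,
$$
and $\supp\mu$ is a Cantor set by Lemma \ref{cantor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
Take $\eps_j=\eps$ for all $j$, where $\eps<1/8$, $8N\eps\le\eta$ and, if $\beta<2$, also $\beta+4\eps<\tau$. Then (S1) and (S2) hold. The function $u$ is periodic for large $t$, so it is bounded together with all its derivatives. The estimates on $W$ follow from \eqref{defW} and \eqref{lapbounds}.

Lemma \ref{admissible} shows that $W$ is admissible, and Lemma \ref{mildranges} gives $d^*\le\beta+4\eps$. The lower bounds on the dimensions are Proposition \ref{lower} and \eqref{lowerloc}. The upper bounds are Theorem \ref{upper}(ii)--(iii), and the Cantor property is Lemma \ref{cantor}.
\end{proof}

\begin{remark}
Apart from the global hypotheses of Proposition {\rm\ref{lower}}, the proofs use $W$ only near the origin. The conclusions on local minimizers in Theorems {\rm\ref{main}} and {\rm\ref{periodic}} therefore hold for every potential that satisfies those hypotheses and agrees with ours near the origin, whatever its long-range attraction.
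\end{remark}

\end{document}
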